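\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\He}{\mathcal H}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\vol}{vol}

\title[Ergodicity on nilmanifolds]{Partial hyperbolicity and ergodicity on nilmanifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
F.~Rodriguez Hertz, M.~A.~Rodriguez Hertz and R.~Ures proved that every conservative partially hyperbolic $C^2$ diffeomorphism of a 3-dimensional nilmanifold other than $\T^3$ is ergodic. We give a short proof of their theorem. The new step is an elementary argument, valid on any closed 3-manifold, showing that the lamination of non-open accessibility classes either has a periodic torus leaf or meets every center ray.
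\end{abstract}

\maketitle

\section{Introduction}

A partially hyperbolic diffeomorphism of a closed 3-manifold preserves three line fields: a contracted one, an expanded one, and a center one whose rates lie in between (see Section \ref{s.prelim} for definitions). It is accessible if one can travel from any point to any other along finitely many stable and unstable arcs.

For conservative $C^2$ systems in dimension three, accessibility implies ergodicity \cite{BW,HHU1}. The topology of a manifold can therefore force ergodicity by forcing accessibility. F.~Rodriguez Hertz, M.~A.~Rodriguez Hertz and Ures \cite{HHU2} found the first manifolds on which this happens.

\begin{theorem}[\cite{HHU2}]\label{t.main}
Let $N\neq\T^3$ be a compact 3-dimensional nilmanifold. Every conservative partially hyperbolic $C^1$ diffeomorphism $f$ of $N$ is accessible. In particular, if $f$ is $C^2$ then it is ergodic.
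\end{theorem}

We know of two proofs. The original one studies the lamination $\Gamma(f)$ of non-open accessibility classes. It shows that, when there are no compact leaves, the complementary regions are $I$-bundles. This uses the Anosov dynamics on non-compact boundary leaves, unique integrability of the center, and vanishing cycles. It then puts a foliation in normal form by theorems of Roussarie and Plante, and concludes with a semiconjugacy to a toral automorphism.

The second proof, by Hammerlindl and Potrie \cite[Section 6.3]{HP}, does not need an invariant volume. It rests on their classification up to leaf conjugacy, which builds on \cite{H} and on the branching foliations of Burago and Ivanov \cite{BI}. The recent classification by Fenley and Potrie concerns fundamental groups of exponential growth, and the nilmanifold case is still quoted from the two papers above; see the accounts in \cite{Fe,FU}.

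The proof given here keeps the general plan of \cite{HHU2} but needs none of the tools just listed. Apart from the background in Section \ref{s.prelim} and standard facts about tori and lattices, it uses Novikov's theorem and Plante's theorem on transverse measures, as \cite{HHU2} also does.

It runs as follows. Suppose $f$ is not accessible, and let $B$ be the set of origins of center rays that avoid $\Gamma(f)$. If $B\ne\emptyset$, an argument with a differential equation in a strip puts a center-unstable disc inside $B$. Poincar\'e recurrence then gives $B$ interior points, and this produces a periodic torus. If $B=\emptyset$, the gaps of $\Gamma(f)$ are bounded, and linear interpolation extends $\Gamma(f)$ to a foliation (Section \ref{s.lamination}). The foliation is Reebless (Section \ref{s.tori}), so long unstable arcs fill a large volume in the universal cover (Section \ref{s.growth}). On a nilmanifold there is no periodic torus, and each lifted leaf stays near a vertical plane (Section \ref{s.nil}). Near such a plane either $f$ or $f^{-1}$ separates points only polynomially, which is a contradiction (Section \ref{s.proof}).

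The part of the argument that holds on every 3-manifold can be stated as follows.

\begin{theorem}\label{t.general}
Let $f$ be a conservative partially hyperbolic diffeomorphism of a closed connected 3-manifold, with $E^s$, $E^c$ and $E^u$ orientable. If $f$ is not accessible, then at least one of the following holds:
\begin{enumerate}
\item $\Gamma(f)$ has a periodic torus leaf;
\item every center ray meets $\Gamma(f)$ away from its origin, and $\Gamma(f)$ extends to a transversely orientable foliation with no separating compact leaf.
\end{enumerate}
\end{theorem}

This is a variant of the structure theorem of \cite{HHU2}. What is new is its proof, namely Lemma \ref{l.disc} and Proposition \ref{p.torus}. The closest statement we know is \cite[Theorem 1.3]{FU}, where Feng and Ures prove an intersection property for collapsed Anosov flows, using the model flow, and also use it to fill the gaps of a lamination. Lemma \ref{l.disc} is in the spirit of the classical Ura--Kimura construction of a half-orbit near an invariant set \cite{UK}, and our use of recurrence goes back to Brin \cite{Br}. Sections \ref{s.growth}--\ref{s.proof} shorten known arguments. The comparison of length with volume is due to Brin, Burago and Ivanov \cite{BBI}. It was applied to nilmanifolds in \cite{HHU2,H}, with estimates similar to those of Section \ref{s.proof}. Proposition \ref{p.slab} is a case of \cite[Proposition 5.1]{HP}. We include proofs of all these steps.

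\section{Preliminaries}\label{s.prelim}

Let $M$ be a closed connected 3-manifold. A $C^1$ diffeomorphism $f$ of $M$ is \emph{partially hyperbolic} if there are a continuous invariant splitting $TM=E^s\oplus E^c\oplus E^u$ into line bundles and a Riemannian metric such that
\[
\|Df v^s\|<\min\{1,\|Df v^c\|\},\qquad \max\{1,\|Df v^c\|\}<\|Df v^u\|
\]
for all unit vectors $v^\sigma\in E^\sigma_x$ and all $x\in M$. It is \emph{conservative} if it preserves a smooth volume, which we normalize to have mass one.

The bundles $E^s$ and $E^u$ integrate uniquely to the stable and unstable foliations. A set is \emph{$su$-saturated} if it is a union of stable leaves and also a union of unstable leaves. The minimal nonempty $su$-saturated sets are the \emph{accessibility classes}, and $f$ is \emph{accessible} if there is only one. Let $\Gamma(f)$ be the union of the classes that are not open. Since $M$ is connected, $f$ is accessible exactly when $\Gamma(f)=\emptyset$.

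\begin{theorem}[\cite{BW,HHU1}]\label{t.erg}
A conservative accessible partially hyperbolic $C^2$ diffeomorphism with $\dim E^c=1$ is ergodic.
\end{theorem}

\begin{theorem}[{\cite[Proposition A.3]{HHU1}; see also \cite{D}}]
The set $\Gamma(f)$ is compact and invariant. The accessibility classes in it are the leaves of a lamination by $C^1$ surfaces tangent to $E^s\oplus E^u$.
\end{theorem}

The choices of orientations for $E^s_x$, $E^c_x$ and $E^u_x$ form a finite cover of $M$ to which $f$ lifts. An iterate of the lift preserves a component of this cover, and if it is accessible there then so is $f$. A finite connected cover of a non-toral nilmanifold is again a non-toral nilmanifold. So in proving Theorem \ref{t.main} we may suppose that the three bundles, and hence $M$, are oriented.

\emph{From now on $f$ is conservative and not accessible, the three bundles are oriented, and $\Gamma=\Gamma(f)$.}

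Let $e^c$ and $e^u$ be the positive unit vector fields of $E^c$ and $E^u$, and let $\varphi_r$ be the continuous flow of $e^u$. A \emph{center curve} is an integral curve of $e^c$. Center curves exist through every point by Peano's theorem, but they need not be unique. We use one local fact about them.

\begin{lemma}[{\cite[Proposition 3.1]{BI}; see also \cite{BBI}}]\label{l.surface}
If $\gamma$ is a center curve, then $(t,r)\mapsto\varphi_r(\gamma(t))$ is locally a homeomorphism onto a $C^1$ surface tangent to $E^c\oplus E^u$.
\end{lemma}

Our foliations are topological foliations with $C^1$ leaves and a continuous tangent plane field.

\section{The $su$-lamination and center rays}\label{s.lamination}

A \emph{center ray} is an integral curve $\gamma:[0,\infty)\to M$ of $e^c$ or of $-e^c$. Call it \emph{free} if $\gamma(t)\notin\Gamma$ for all $t>0$, and let
\[
B=\{\gamma(0):\gamma\text{ is a free center ray}\}.
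\]
Up to parametrization, $f$ and $f^{-1}$ send free rays to free rays. Hence $f(B)=B$.

\begin{lemma}\label{l.limit}
Let $X_n$ be continuous vector fields converging uniformly to $e^c$ or to $-e^c$. Let $\gamma_n:[0,\ell_n]\to M$ be integral curves of $X_n$ that miss $\Gamma$ at all positive times. If $\ell_n\to\infty$ and $\gamma_n(0)\to x$, then $x\in B$. In particular, $B$ is compact.
\end{lemma}

\begin{proof}
By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly to a center ray $\gamma$ starting at $x$. If $\gamma(t)\in\Gamma$ for some $t>0$, then $\gamma$ passes from one side of a plaque of $\Gamma$ to the other at time $t$. For large $n$ the curve $\gamma_n$ would cross that plaque too, at a time close to $t$.
\end{proof}

The next lemma is the main step of the paper.

\begin{lemma}\label{l.disc}
If $B\neq\emptyset$, then $B$ contains a $C^1$ disc tangent to $E^c\oplus E^u$.
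\end{lemma}

\begin{proof}
After discarding the beginning of a free ray, and perhaps reversing the orientation of $E^c$, we have a center curve $\gamma:[0,\infty)\to M\setminus\Gamma$. For small $\eps>0$ consider the strip
\[
\Sigma=[0,\infty)\times[0,3\eps],\qquad S:\Sigma\to M,\quad S(t,r)=\varphi_r(\gamma(t)).
\]
Since $\Gamma$ is a union of unstable leaves, $S(\Sigma)$ misses $\Gamma$.

By Lemma \ref{l.surface}, $\Sigma$ has a $C^1$ structure in which $E^c$ pulls back to a continuous line field transverse to the vertical segments. Call its integral curves \emph{solutions}. They are graphs over intervals of the $t$-axis, and by Peano's theorem they can be continued until they leave $\Sigma$. We may switch from one solution to another at a common point. The bottom of $\Sigma$ is a solution, so we never have to leave through it.

In normal coordinates at $\gamma(t)$, the fields $e^c$ and $e^u$ are almost constant on the ball of radius $10\eps$. Thus $S(t+a,r)=ae^c+re^u+o(\eps)$ for $a,r\in[0,3\eps]$, and a center arc of length $s\le3\eps$ starting at $S(t,r)$ has displacement $se^c+o(\eps)$. Both estimates are uniform in $t$. We can therefore fix $\eps$ so that:
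\begin{itemize}
\item[$(*)$] over an interval of length at most $\eps$, the height of a solution changes by less than $\eps$; over an interval of length $\eps$, its image under $S$ has length between $\eps/2$ and $2\eps$.
\end{itemize}

Now we draw a sawtooth in $\Sigma$. Put $t_0=0$. Given $t_k$, start at $(t_k,2\eps)$ and move right along a solution, following the bottom if we reach it. Stop at the first time $t_{k+1}$ at which the height is $3\eps$, if there is one. This arc is the \emph{$k$-th tooth}; the next tooth starts at $(t_{k+1},2\eps)$. By $(*)$, each tooth lasts longer than $\eps$, and the square
\[
Q_k=[t_k,t_k+\eps]\times[0,\eps]
\]
lies below the $k$-th tooth.

Suppose that the $k$-th tooth never stops. From any point of $Q_k$, move right along a solution, following the tooth or the bottom if we meet it. We stay in $\Sigma$ forever and obtain a free ray. So $S(Q_k)\subset B$, and we are done.

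Suppose instead that there are infinitely many teeth. From any point of $Q_k$, move \emph{left} along a solution, again following the tooth or the bottom if we meet it. We reach $t=t_k$ at height at most $2\eps$, hence below the right end of the previous tooth. So we can go on in the same way until $t=0$. By $(*)$, every point of $S(Q_k)$ is therefore the origin of an integral curve of $-e^c$ that misses $\Gamma$ and has length at least $k\eps/2$. A subsequence of the arcs $a\mapsto\gamma(t_k+a)$, $a\in[0,\eps]$, converges to a center arc $\gamma_\infty$. The corresponding squares $S(Q_k)$ converge to
\[
\{\varphi_r(\gamma_\infty(a)):a,r\in[0,\eps]\}.
\]
This square lies in $B$ by Lemma \ref{l.limit}, and it contains the required disc by Lemma \ref{l.surface}.
\end{proof}

\begin{proposition}\label{p.torus}
If $B\neq\emptyset$, then $\Gamma$ has a periodic compact leaf.
\end{proposition}

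\begin{proof}
Since $B$ is compact and invariant, a forward recurrent point whose stable leaf meets $B$ belongs to $B$. Such recurrent points are dense in $M$ because $f$ is conservative. Hence \emph{an open set covered by stable leaves that meet $B$ is contained in $B$}. The same is true for unstable leaves.

The stable leaves through the disc of Lemma \ref{l.disc} cover a nonempty open set, so the interior $O$ of $B$ is nonempty. The stable and unstable saturations of $O$ are open, so they lie in $B$ and thus equal $O$. Therefore $O$ is invariant and $su$-saturated, and so are $\overline O$ and $\partial O$. As $\partial O$ has empty interior, it is contained in $\Gamma$.

Let $K=\overline O\cap\Gamma$. This is a compact invariant union of leaves contained in $B$. It is nonempty, because either $\partial O\ne\emptyset$ or $O=M$. Suppose three plaques of $K$ passed very close to one point. By transversality, every center ray from a nearby point of the middle plaque would hit one of the other two, contradicting $K\subset B$. So $K$ is locally a finite union of disjoint plaques, that is, a closed embedded surface. Its finitely many components are permuted by $f$.
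\end{proof}

\begin{proposition}\label{p.fill}
If $B=\emptyset$, then $\Gamma$ extends to a transversely orientable foliation $\F$, and every compact leaf of $\F$ is isotopic to a leaf of $\Gamma$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{l.limit} to smooth vector fields converging to $e^c$. We obtain a smooth flow transverse to $E^s\oplus E^u$ and a number $R$ such that every orbit segment of duration $R$ meets $\Gamma$. So each point outside $\Gamma$ lies in a \emph{gap}: an orbit segment of duration at most $R$ that meets $\Gamma$ exactly at its two ends.

Take a narrow flow box around an orbit segment of duration $3R$, with the time of the flow as vertical coordinate. In this box, which may be only immersed, the leaves of $\Gamma$ are disjoint $C^1$ graphs over a disc. Between any two consecutive graphs $g_0<g_1$, insert the graphs
\[
(1-\theta)g_0+\theta g_1,\qquad 0<\theta<1.
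\]
The number $\theta$ is the fraction of the gap that has elapsed, so the construction does not depend on the box. Since $E^s\oplus E^u$ is continuous, $dg_0$ and $dg_1$ are close wherever $g_0$ and $g_1$ are close. The tangent planes therefore vary continuously, and we get a foliation $\F$ transverse to the flow. A compact inserted leaf is isotoped onto a leaf of $\Gamma$ by decreasing $\theta$ to $0$.
\end{proof}

\section{Periodic tori}\label{s.tori}

A compact leaf $T$ of $\Gamma$ is oriented and carries a nonvanishing vector field, so it is a torus. If $f^n(T)=T$ with $n>0$, then $f^n|_T$ is Anosov. An Anosov diffeomorphism of a torus acts hyperbolically on first homology \cite{Fr,Ma}, and a hyperbolic element of $GL(2,\mathbb Z)$ has no rational eigenline. Hence
\begin{equation}\label{e.irred}
f^n|_T\text{ preserves no line in }H_1(T;\Q).
\end{equation}

\begin{proposition}\label{p.nonsep}
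No compact leaf of $\Gamma$ separates $M$.
\end{proposition}

\begin{proof}
Suppose $T$ separates, and let $W$ be a component of $M\setminus T$ of volume at most $1/2$. By recurrence, $f^n(W)$ meets $W$ for some $n>0$. If the leaves $f^n(T)$ and $T$ were distinct, they would be disjoint. Then either one of $W$ and $f^n(W)$ would contain the closure of the other, or these two overlapping open sets would cover $M$. Both are impossible, since they have the same volume and it is at most $1/2$. So $f^n(T)=T$ and $f^n(W)=W$.

By Poincar\'e duality, the kernel of $H_1(T;\Q)\to H_1(\overline W;\Q)$ has half the dimension of $H_1(T;\Q)$ \cite[Lemma 3.5]{Hat}. It is thus an invariant line, contradicting \eqref{e.irred}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.general}]
If $B\neq\emptyset$, Proposition \ref{p.torus} gives (1). If $B=\emptyset$, Propositions \ref{p.fill} and \ref{p.nonsep} give (2).
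\end{proof}

The boundary of a Reeb component is a separating torus, so the foliation in (2) is Reebless.

\section{Growth of unstable arcs}\label{s.growth}

Tildes denote lifts to the universal cover. We use the following form of Novikov's theorem \cite{No}, proved for $C^0$ foliations by Solodov \cite{So}.

\begin{theorem}\label{t.novikov}
Let $\F$ be a transversely orientable codimension one foliation of a closed orientable 3-manifold, without Reeb components. Then its leaves are $\pi_1$-injective and no closed transversal is null-homotopic. Consequently, each leaf of $\tilde\F$ is simply connected and meets each lifted foliation box in at most one plaque.
\end{theorem}

Write $U_1(J)$ for the $1$-neighborhood of a set $J\subset\tilde M$. The following argument comes from \cite{BBI}.

\begin{proposition}\label{p.length}
Suppose that $\Gamma$ extends to a transversely orientable Reebless foliation. Then there is $C>0$ such that $\length(J)\le C\vol(U_1(J))$ for every unstable arc $J\subset\tilde\Gamma$.
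\end{proposition}

\begin{proof}
The leaf $L$ of $\tilde\Gamma$ containing $J$ is simply connected and carries a nonvanishing vector field, so it is a plane. By the Poincar\'e--Bendixson theorem, an unstable leaf and a stable leaf in $L$ meet at most once.

By Theorem \ref{t.novikov} and compactness, there is $\delta\in(0,1)$, independent of $L$, with the following property. Any $x,y\in L$ at distance less than $2\delta$ in $\tilde M$ lie in one small plaque, and so the stable leaf of $y$ meets the unstable leaf of $x$ at unstable distance less than $1$ from $x$. If $y$ is on the unstable leaf of $x$, this intersection point must be $y$.

Points spaced along $J$ at unit arclength are therefore $2\delta$-separated. This gives at least $\length(J)$ disjoint $\delta$-balls in $U_1(J)$, whose volumes are uniformly bounded below.
\end{proof}

\section{Heisenberg nilmanifolds}\label{s.nil}

Write the Heisenberg group as $\He=\R^2\times\R$ with the product
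\begin{equation}\label{e.law}
(v,z)(v',z')=\bigl(v+v',\,z+z'+\tfrac12\det(v,v')\bigr),
\end{equation}
and put $p(v,z)=v$. We use a left-invariant metric whose volume is Lebesgue measure. By \eqref{e.law}, a product of $n$ elements of a bounded set has $|v|=O(n)$ and $|z|=O(n^2)$. So balls of radius $n$ have volume $O(n^4)$.

From now on $M=N=G\backslash\He$, where $G$ is a lattice. We recall some standard facts (see \cite[Section 2]{H}). The group $p(G)$ is a lattice in $\R^2$. The group $Z=G\cap\ker p$ is infinite cyclic and contains $[G,G]$ with finite index. A lift $F:\He\to\He$ of $f$ satisfies $F(gx)=\Phi(g)F(x)$ for $g\in G$, where $\Phi$ is an automorphism of $\He$ of the form
\[
\Phi(v,z)=(Av,\pm z+\alpha(v)),
\]
with $A$ and $\alpha$ linear and $A$ invertible.

\begin{lemma}\label{l.notorus}
$\Gamma$ has no periodic compact leaf.
\end{lemma}

\begin{proof}
Suppose $f^n(T)=T$. The homomorphism $q:\pi_1(T)\to G\to p(G)$ intertwines the action of $f^n|_T$ with $A^n$, so its kernel is invariant. By \eqref{e.law}, commuting elements of $\He$ have collinear projections. Hence the image of $q$ has rank at most one, and the kernel is nontrivial. By \eqref{e.irred} the kernel has finite index, so $q=0$. Thus $T$ lifts to $Z\backslash\He\cong\R^2\times S^1$, whose second homology vanishes. Then $T$ is null-homologous in $N$ and separates it, contradicting Proposition \ref{p.nonsep}.
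\end{proof}

The next theorem is proved by averaging over the holonomy pseudogroup, and requires no transverse smoothness.

\begin{theorem}[{Plante \cite[Theorem 4.1]{Pl}; see also \cite{GP}}]\label{t.plante}
Cover a closed foliated manifold by a finite regular family of foliation boxes. Suppose that the number of plaques reached from some plaque by chains of at most $n$ overlapping plaques grows subexponentially in $n$. Then the foliation has a nonzero holonomy-invariant transverse measure that is finite on compact transversals.
\end{theorem}

\begin{proposition}\label{p.slab}
Let $\F$ be a transversely orientable codimension one foliation of $N$ with no separating compact leaf. Then there are a nonzero linear map $\tau:\R^2\to\R$ and $C>0$ such that $|\tau(p(y)-p(x))|\le C$ whenever $x$ and $y$ lie in the same leaf of $\tilde\F$.
\end{proposition}

\begin{proof}
We first choose an invariant transverse measure $\mu$. If $\F$ has a compact leaf $T$, let $\mu$ count intersections with $T$. Otherwise, note that in $\He$ the chains of at most $n$ plaques starting from a given one visit $O(n^4)$ lifted boxes. By Theorem \ref{t.novikov}, each of these contains at most one plaque of the leaf. So Theorem \ref{t.plante} provides $\mu$.

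Since $\He$ is simply connected, the local primitives of $\mu$ glue to a locally bounded function $h:\He\to\R$. It is constant on leaves, and $h(b)-h(a)=\mu([a,b))$ for every short positive transversal $[a,b]$. For $g\in G$, the difference $h\circ g-h$ is a constant $\tau_0(g)$, and $\tau_0:G\to\R$ is a homomorphism.

We claim that $\tau_0\neq0$. If not, $h$ descends to a function on $N$ that is constant on leaves. In the first case, this function is constant on the connected set $N\setminus T$ and yet jumps across $T$, which is absurd. In the second case, a leaf in the support of $\mu$ is non-compact, so it meets some short transversal in three points $a<b<c$. Then $0=h(c)-h(a)=\mu([a,c))>0$, because $b$ is in the support. This proves the claim.

As $\tau_0$ vanishes on $[G,G]$, it vanishes on $Z$. So $\tau_0=\tau\circ p$ on $G$ for a nonzero linear map $\tau$. The function $h-\tau\circ p$ is $G$-invariant and locally bounded, hence bounded. Since $h$ is constant on leaves, the proposition follows.
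\end{proof}

\section{Proof of Theorem \ref{t.main}}\label{s.proof}

Suppose that $f$ is not accessible, and orient the bundles as in Section \ref{s.prelim}. By Lemma \ref{l.notorus} and Theorem \ref{t.general}, $\Gamma$ extends to a foliation to which Propositions \ref{p.length} and \ref{p.slab} apply. Let $\tau$ be given by the latter, and let $P$ be the line $\ker\tau$. If $AP=P$, we replace $f$ by $f^{-1}$ if necessary so that $A$ does not expand $P$. This does not change $\Gamma$.

Fix an unstable arc $J\subset\tilde\Gamma$ of length one and a point $x\in J$. For $y\in J$ write
\[
F^n(x)^{-1}F^n(y)=(v_n,z_n).
\]
All the estimates below are uniform in $y$. The map $u(w)=\Phi(w)^{-1}F(w)$ is continuous and $G$-invariant, hence bounded, and
\[
(v_{n+1},z_{n+1})=u(F^n x)^{-1}\,\Phi(v_n,z_n)\,u(F^n y).
\]
By \eqref{e.law}, this gives
\begin{equation}\label{e.rec}
v_{n+1}=Av_n+O(1),\qquad |z_{n+1}|\le|z_n|+O(1+|v_n|).
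\end{equation}

The points $F^n(x)$ and $F^n(y)$ lie in one leaf of $\tilde\Gamma$, so $\tau(v_n)$ is bounded. If $AP\ne P$, then $\tau$ and $\tau\circ A$ are independent linear forms. Both are bounded on the sequence $v_n$ by \eqref{e.rec}, so $v_n$ is bounded. If $AP=P$, then $v_n$ is at bounded distance from a line that $A$ does not expand, so $|v_{n+1}|\le|v_n|+O(1)$. In both cases $|v_n|=O(n)$, and then \eqref{e.rec} gives $|z_n|=O(n^2)$.

These bounds survive right multiplication by elements of the unit ball. So, for some constant $C$, left translation by $F^n(x)^{-1}$ carries $U_1(F^nJ)$ into
\[
\{(v,z):|v|\le Cn,\ |z|\le Cn^2\}.
\]
Hence $\vol(U_1(F^nJ))=O(n^4)$. But $\length(F^nJ)$ grows exponentially, which contradicts Proposition \ref{p.length}.

Therefore $f$ is accessible. If $f$ is $C^2$, it is ergodic by Theorem \ref{t.erg}. \qed

\end{document}
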